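\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Uniqueness of two-vortex solutions]{Uniqueness of topological two-vortex solutions for the self-dual Chern--Simons equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-dual Chern--Simons equation
\[
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j}\quad\text{in }\Omega,
\]
where $\Omega$ is the plane or a flat torus. We prove that for $N=2$ the topological solution in the plane is unique and strictly stable, for every $\e>0$ and every position of the vortex points. Earlier results required the two points to be very close or very far apart compared with $\e$. On a torus, we deduce two-vortex uniqueness below a threshold for $\e$ that does not depend on the points. Planar uniqueness holds for every compactly supported nonnegative source of vortex number at most $2$, and it fails for a radial source of vortex number less than $3$. The proof combines a rearrangement estimate with a barrier for a Riccati equation.
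\end{abstract}

\maketitle

\section{Introduction}

Chern--Simons gauge theories in $2+1$ dimensions carry vortices with both electric charge and magnetic flux, and they have been used to model anyons and planar superconductors. The basic relativistic example is the Abelian model of Hong, Kim and Pac \cite{HKP} and of Jackiw and Weinberg \cite{JW}. Its mathematical theory is surveyed in \cite{Tbook,Y}.

Let $\phi$ be a complex Higgs field and $A_\mu$ a gauge field, and put $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $D_\mu=\partial_\mu-\mathrm iA_\mu$. With a coupling parameter $\e>0$, the Lagrangian is
\[
\mathcal L=\frac{\e}{2}\epsilon^{\mu\nu\alpha}F_{\mu\nu}A_\alpha+D_\mu\phi\overline{D^\mu\phi}-\frac1{4\e^2}|\phi|^2(1-|\phi|^2)^2 .
\]
Static fields which attain the Bogomol'nyi bound solve
\[
(D_1+\mathrm iD_2)\phi=0,\qquad F_{12}=\frac1{2\e^2}|\phi|^2(1-|\phi|^2).
\]
If $p_1,\dots,p_N$ are the zeros of $\phi$, repeated according to multiplicity, then $u=\ln|\phi|^2$ satisfies
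\begin{equation}\label{main}
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j}\quad\text{in }\Omega .
\end{equation}
Here $\Omega$ is $\R^2$ or a flat torus $\T^2$. We call a solution {\it topological} if
\begin{itemize}
\item[{\bf a.}] $u(x)\to0$ as $|x|\to\infty$, when $\Omega=\R^2$;
\item[{\bf b.}] $\int_{\T^2}e^u\,dx\ge\frac12|\T^2|$, when $\Omega=\T^2$.
\end{itemize}
On a torus one usually asks that $u\to0$ a.e. as $\e\to0$. This implies {\bf b} for small $\e$, and {\bf b} has the advantage of making sense for a fixed $\e$. In both cases the maximum principle gives $u<0$. The linearized operator at $u$ is
\[
L_u=-\Delta+\frac1{\e^2}e^u(2e^u-1),
\]
and $u$ is {\it strictly stable} if the bottom of the spectrum of $L_u$ is positive.

Topological solutions in $\R^2$ exist for all vortex points, by Wang \cite{W} and Spruck and Yang \cite{SY}. On a torus they were constructed for small $\e$ by Caffarelli and Yang \cite{CY}. Abelian Higgs vortices are determined by their zeros \cite{JT}, because the nonlinearity of that model is monotone. The nonlinearity in \eqref{main} is not monotone, and the potential of $L_u$ is negative in the vortex cores.

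Uniqueness among radial solutions was proved in \cite{CHMY}. For fixed vortex points and small $\e$, uniqueness is due to Choe \cite{C} and Tarantello \cite{T}; see also \cite{MN}, and \cite{HLL} for a system with two Higgs fields. In the plane, the known range is described by the following result.

\medskip
\noindent{\bf Theorem A.} (\cite{C}; see also \cite[Theorem B]{HL}) {\it Let $\Omega=\R^2$. There is $C(N)>0$ with the following property. If the mutual distances of the distinct vortex points are all at least $C(N)\e$, or all at most $\e/C(N)$, then \eqref{main} has a unique topological solution $u$, and $L_u:H^2(\R^2)\to L^2(\R^2)$ is an isomorphism.}
\medskip

This leaves out the distances comparable to $\e$, already for $N=2$. These are the distances at which the cores overlap and the vortices interact. The theory of slowly moving vortex pairs, from Kim and Lee \cite{KL} to the recent computations of Strilka \cite{S}, takes the two zeros as coordinates on the space of static solutions at every separation. So one is led to ask {\it whether two Chern--Simons vortices are always determined by their zeros.} Our first theorem shows that they are. We identify $\R^2$ with $\mathbb C$.

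\begin{theorem}\label{plane}
Let $\Omega=\R^2$ and $N=2$. For every $\e>0$ and all $p_1,p_2$, equation \eqref{main} has exactly one topological solution $u$, and $u$ is strictly stable. Moreover, with $P(z)=(z-p_1)(z-p_2)$, the map
\[
\mathbb C^2\ni(p_1+p_2,\,p_1p_2)\longmapsto u+\ln(1+|P|^{-2})\in H^2(\R^2)
\]
is real analytic.
\end{theorem}

To our knowledge, no uniqueness theorem valid for all positions of the vortex points was available for any $N\ge2$. Our proof uses only the total mass of the source. Consider
\begin{equation}\label{meas}
\Delta u+e^u(1-e^u)=4\pi\mu\quad\text{in }\R^2,
\end{equation}
where $\mu$ is a finite nonnegative measure with compact support. A topological solution of \eqref{meas} is a distributional solution $u\le0$ in $L^1_{\rm loc}$ which tends to $0$ at infinity.

\begin{theorem}\label{measure}
{\rm(i)} If $\mu(\R^2)\le2$, then \eqref{meas} has at most one topological solution, and any such solution is strictly stable.

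{\rm(ii)} There is a radial measure $\mu$ with $\mu(\R^2)<3$ for which \eqref{meas} has at least two topological solutions.
\end{theorem}

Thus $2$ is the largest integer for which the mass alone forces uniqueness. The measure in (ii) is not a sum of Dirac masses, and we do not decide uniqueness for three or more point vortices in arbitrary position.

On a torus, the threshold for $\e$ in \cite{C,T} depends on the vortex points. G. Huang and Lin \cite{HL} asked whether this dependence can be removed. They proved uniqueness when the points collide much faster or much more slowly than $\e$ tends to zero. We answer their question for $N=2$. For general $N$, we remove the restriction on every isolated pair.

\begin{theorem}\label{torus}
Let $\Omega=\T^2$ and $N=2$. There is $\e_0=\e_0(\T^2)>0$ such that \eqref{main} has exactly one topological solution for all $\e\in(0,\e_0)$ and all $p_1,p_2$.

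More generally, let $N\ge1$ and let $\Omega=\R^2$ or $\T^2$. There is $K=K(N,\Omega)>1$ such that \eqref{main} has exactly one topological solution under the following conditions:
\begin{itemize}
\item[(1)] for each $j$, the vortex points in $B_{K\e}(p_j)$, counted with multiplicity, are at most two in number or all lie in $B_{\e/K}(p_j)$;
\item[(2)] $\e<1/K$, if $\Omega=\T^2$.
\end{itemize}
\end{theorem}

We now outline the proofs, taking $\e=1$. Let $W$ be the largest nondecreasing function below $s(2s-1)$ on $[0,1]$, that is,
\begin{equation}\label{W}
W(s)=-\tfrac18\quad(0\le s\le\tfrac14),\qquad W(s)=s(2s-1)\quad(\tfrac14\le s\le1).
\end{equation}
If $u$ and $\tilde u$ are two solutions, then $(\tilde u-u)^+$ is a subsolution for $-\Delta+W(e^u)$. Hence uniqueness and strict stability both follow if this operator is positive.

Since $W$ is monotone, we may replace $e^u$ by its radial rearrangement $s(r)$. A level set argument in the manner of Talenti \cite{Tal} gives two inequalities between $s(r)$ and the flux $g(r)$ outside the disc of radius $r$. If the rearranged operator had a ground state $\psi$ with nonpositive eigenvalue, then $Y=-r\psi'/\psi$ would satisfy a Riccati inequality. The main point is that
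\[
r-g(r)+\tfrac{11}{10}(1-s(r))
\]
is an upper barrier for $Y$ on $r\ge9/2$, which is incompatible with the decay of $\psi$. Isoperimetric proofs of nondegeneracy below a mass threshold are familiar for the mean field equation from the work of Suzuki \cite{Su}, which relies on Bol's inequality. Here we use only Euclidean rearrangement.

Theorem \ref{torus} then follows by blowing up the difference of two solutions, normalized in $L^\infty$, at its maximum point. This argument is taken from H.-Y. Huang, Lee and Lin \cite{HLL} and from \cite{HL}.

Section 2 contains the rearrangement estimates, the positivity of $-\Delta+W(e^u)$ and a compactness lemma. The three theorems are proved in Section 3.

\section{Preliminaries}

The main result of this section is Lemma \ref{positive}. After a dilation we may assume $\e=1$. We write
\[
f(t)=e^t(e^t-1),\qquad \rho=e^u,
\]
so that \eqref{meas} reads $\Delta u=f(u)+4\pi\mu$, and $f'(t)\ge W(e^t)$ for $t\le0$. We first recall three standard facts.

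{\it Decay.} Suppose that $h$ is bounded and $\Delta h=ch$ outside a disc, where $c$ is bounded and $c\to1$ at infinity. Comparison with $Ce^{-|x|/2}+\delta(\cosh\frac{x_1}2+\cosh\frac{x_2}2)$, followed by $\delta\to0$, shows that $h$ decays exponentially. By elliptic estimates, so does $\nabla h$. This applies to a topological solution of \eqref{meas}, and integration gives
\begin{equation}\label{flux}
\int\rho(1-\rho)\,dx=4\pi N,\qquad N:=\mu(\R^2).
\end{equation}
The same identity holds for \eqref{main} on a torus.

{\it Monotone iteration.} The function $t-f(t)$ is nondecreasing for $t\le0$. Let $\hat u\le0$ be integrable with $\Delta\hat u\ge f(\hat u)+4\pi\mu$, on the plane or on a torus. Then, as in \cite{CY,SY}, the scheme
\begin{equation}\label{scheme}
v_0=0,\qquad(1-\Delta)v_{k+1}=v_k-f(v_k)-4\pi\mu
\end{equation}
decreases to a solution $v$ with $\hat u\le v\le0$.

{\it Bessel functions.} For $y=z^2/4\le1$, the alternating series of $J_0$ and $J_1=-J_0'$ give
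\begin{equation}\label{bessel}
\begin{gathered}
0<1-y+\frac{y^2}4-\frac{y^3}{36}\le J_0(z)\le1-y+\frac{y^2}4,\\
2y\Big(1-\frac y2+\frac{y^2}{12}-\frac{y^3}{144}\Big)\le zJ_1(z)\le2y\Big(1-\frac y2+\frac{y^2}{12}\Big).
\end{gathered}
\end{equation}

In the next three lemmas, $u$ is a topological solution of \eqref{meas} with $N>0$. Since $f(u)\ge u$, the function $-u$ is a nontrivial nonnegative supersolution of $-\Delta+1$. Hence $u<0$ a.e. Let $-u^*$ be the symmetric decreasing rearrangement of $-u$, viewed as a function of $r=|x|$. It is finite and positive for every $r>0$. Set
\[
s(r)=e^{u^*(r)},\qquad g(r)=\int_r^\infty s(\tau)(1-s(\tau))\,\tau\,d\tau .
\]
Then $s$ is nondecreasing, $0<s<1$, and $1-s$ decays exponentially. By \eqref{flux}, $g(0)=2N$. For the P\'olya--Szeg\H o and Hardy--Littlewood inequalities used below, see \cite{LL}.

\begin{lemma}\label{talenti}
The function $s$ is locally absolutely continuous on $(0,\infty)$, and
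\begin{equation}\label{two}
rs'\le sg\quad\text{a.e.},\qquad g\ge r(1-s).
\end{equation}
\end{lemma}

\begin{proof}
For $t_1<t_2<0$, let
\begin{equation}\label{trunc}
T(t)=\min\{\max\{t,t_1\},t_2\}-t_1\ge0 .
\end{equation}
Let $u_\delta$ be a mollification of $u$. Since $\mu\ge0$, the function $-\Delta u_\delta$ is bounded above by the mollification of $\rho(1-\rho)$. Multiply by $T(u_\delta)$, which is constant outside a fixed disc, and integrate by parts. There is no boundary term, since $\nabla u_\delta$ decays exponentially. Letting $\delta\to0$, we find that $t_2-t_1-T(u)$ is a compactly supported $H^1$ function and that
\begin{equation}\label{energy}
\int|\nabla T(u)|^2\,dx\le\int\rho(1-\rho)T(u)\,dx .
\end{equation}
The symmetric decreasing rearrangement of $t_2-t_1-T(u)$ is $t_2-t_1-T(u^*)$. By the P\'olya--Szeg\H o inequality, \eqref{energy} also holds for $u^*$. As $t_1,t_2$ are arbitrary, $u^*$ is locally absolutely continuous.

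Given $0<r_1<r_2$ with $u^*(r_1)<u^*(r_2)$, take $t_i=u^*(r_i)$. An integration by parts gives
\[
\int_{r_1}^{r_2}r\,(u^{*\prime})^2\,dr\le-\int_0^\infty g'\,T(u^*)\,dr=\int_{r_1}^{r_2}g\,u^{*\prime}\,dr .
\]
The resulting inequality is trivial if $u^*(r_1)=u^*(r_2)$. Hence $ru^{*\prime}\le g$ a.e., which is the first claim. It implies
\[
\big(g^2-r^2(1-s)^2\big)'=2r(1-s)(rs'-sg)-2r(1-s)^2\le0 .
\]
Since $g^2-r^2(1-s)^2\to0$ at infinity, the second claim follows.
\end{proof}

From now on we fix $R=9/2$.

\begin{lemma}\label{core}
Suppose $N\le2$, and let $\sigma=s(R)$. Then $s(r)\ge\sigma(r/R)^4$ for $0<r\le R$, and $\sigma>1/4$.
\end{lemma}

\begin{proof}
Since $g\le4$, we have $(\ln s)'\le4/r$ by \eqref{two}. This proves the first statement. Suppose that $\sigma\le1/4$. The function $s(1-s)$ is increasing on $[0,1/4]$, so \eqref{two} gives
\begin{align*}
4\ge g(0)&=g(R)+\int_0^Rs(1-s)r\,dr\ge R(1-\sigma)+R^2\Big(\frac\sigma6-\frac{\sigma^2}{10}\Big)\\
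&=\frac92-\frac98\sigma-\frac{81}{40}\sigma^2\ge\frac92-\frac9{32}-\frac{81}{640}>4 .
\end{align*}
This is a contradiction.
\end{proof}

\begin{lemma}\label{positive}
Suppose $N\le2$. Then there is $\lambda>0$ such that
\[
\int\big(|\nabla\varphi|^2+W(\rho)\varphi^2\big)dx\ge\lambda\int\varphi^2dx\quad\text{for all }\varphi\in H^1(\R^2).
\]
\end{lemma}

\begin{proof}
Since $W$ is nondecreasing and $W(1)=1$, the symmetric decreasing rearrangement of $1-W(\rho)$ is $1-W(s)$. By the Hardy--Littlewood and P\'olya--Szeg\H o inequalities, the estimate holds with
\[
\lambda=\inf\operatorname{spec}\big(-\Delta+W(s(|x|))\big).
\]
It remains to show that $\lambda>0$.

Suppose that $\lambda\le0$. Because $W(s)\to1$ at infinity, $\lambda$ is a simple eigenvalue with a positive eigenfunction $\psi$. The rearrangement of $\psi$ also minimizes the Rayleigh quotient, so $\psi$ is radial and nonincreasing. Thus $Y=-r\psi'/\psi$ satisfies
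\begin{equation}\label{riccati}
Y\ge0,\qquad Y(0)=0,\qquad Y'=\frac{Y^2}r-r(W(s)-\lambda)\le\frac{Y^2}r-rW(s).
\end{equation}
Put $\beta=11/10$ and
\[
D=Y-r+g-\beta(1-s).
\]

\smallskip\noindent{\it Step 1. We show that $D(R)<0$.}

Let $J(r)=J_0(r/\sqrt8)$, which is positive on $[0,R]$ by \eqref{bessel}. Let $Y_0=-rJ'/J$, so that $Y_0'=Y_0^2/r+r/8$. Since
\[
\big(r(\psi'J-\psi J')\big)'=r\big(W(s)-\lambda+\tfrac18\big)\psi J\ge0,
\]
we have $0\le Y\le Y_0$ on $[0,R]$. For $z=R/\sqrt8$, that is, $y=81/128$, the bounds \eqref{bessel} give $zJ_1(z)<0.91$ and $J_0(z)>0.46$. Hence $Y_0(R)=zJ_1(z)/J_0(z)<2$. Integrating \eqref{riccati}, we obtain
\[
Y(R)\le\int_0^R\Big(\frac{Y_0^2}r-rW(s)\Big)dr<2-\int_0^R\big(W(s)+\tfrac18\big)r\,dr .
\]
We add $g(R)\le4-\int_0^Rs(1-s)r\,dr$ and get
\begin{equation}\label{sum}
Y(R)+g(R)<6-\int_0^RU(s)\,r\,dr,\qquad U(s):=W(s)+\tfrac18+s(1-s).
\end{equation}
By \eqref{W}, $U(s)=s(1-s)$ for $s\le1/4$, and $U(s)=s^2+1/8$ for $s\ge1/4$. In particular $U'\ge1/2$ on $[0,1]$. Lemma \ref{core} therefore gives, for $0<t\le1$,
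\[
U(s(Rt))\ge U(\sigma t^4)\ge\frac{t^4}4-\frac{t^8}{16}+\frac12\Big(\sigma-\frac14\Big)t^4 .
\]
Consequently
\[
\int_0^RU(s)\,r\,dr\ge\frac{81}4\Big(\frac{17}{480}+\frac1{12}\Big(\sigma-\frac14\Big)\Big)>0.717+\frac{27}{16}\Big(\sigma-\frac14\Big).
\]
Since $\beta(1-\sigma)=0.825-\beta(\sigma-\frac14)$, it follows from \eqref{sum} that
\[
D(R)<6-0.717-4.5-0.825-\Big(\frac{27}{16}-\beta\Big)\Big(\sigma-\frac14\Big)<0 .
\]

\smallskip\noindent{\it Step 2. We show that $D'\le-1/50$ at almost every $r\ge R$ where $D\le0$.}

For $r\ge R$ we have $s>1/4$, so $W(s)+s(1-s)=s^2$. Put $\gamma=g/r$ and $c=\beta(1-s)$. By \eqref{riccati} and the first inequality in \eqref{two},
\[
D'=Y'-1-rs(1-s)+\beta s'\le\frac{Y^2}r-rs^2-1+\beta s\gamma .
\]
Where $D\le0$, we have $0\le Y\le r(1-\gamma)+c$. Together with the second inequality in \eqref{two}, this gives
\[
1-s\le\gamma\le1+\frac cr,\qquad D'\le\Phi(\gamma):=\frac{(r(1-\gamma)+c)^2}r-rs^2-1+\beta s\gamma .
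\]
For fixed $r$ and $s$, the function $\Phi$ is convex. It is thus enough to estimate it at the two endpoints. Using $s\ge1/4$ and $r\ge9/2$, we find
\begin{align*}
\Phi(1-s)&=3\beta s(1-s)+\frac{\beta^2(1-s)^2}r-1\le\frac{3\beta}4+\frac{\beta^2}8-1=-\frac{19}{800},\\
\Phi\Big(1+\frac cr\Big)&=(\beta s-rs^2)+\frac{\beta^2s(1-s)}r-1\le\frac{\beta^2}{2r}-1<-\frac45 .
\end{align*}
Both values are less than $-1/50$.

\smallskip\noindent{\it Step 3. Conclusion.}

By Steps 1 and 2, $D$ has no first zero in $(R,\infty)$. Hence $D(r)\le-(r-R)/50$ for all $r\ge R$, and $\limsup_{r\to\infty}Y/r\le49/50$. Now \eqref{riccati} gives
\[
\limsup_{r\to\infty}\frac{Y'}r\le\Big(\frac{49}{50}\Big)^2-1<0 .
\]
So $Y\to-\infty$, which contradicts $Y\ge0$.
\end{proof}

The last lemma is needed only for Theorem \ref{torus}. Related estimates appear in \cite{HLL,HL}.

\begin{lemma}\label{compact}
Fix $N$. Let $\Omega_n=\R^2$, or let $\Omega_n=\e_n^{-1}\T^2$ with $\e_n\to0$. Let $u_n$ be topological solutions of \eqref{main} on $\Omega_n$ with coupling $1$ and vortex points $p_{1,n},\dots,p_{N,n}$. Use Euclidean coordinates centered at arbitrary points $x_n\in\Omega_n$.

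Then, along a subsequence, there is $S\subset\{1,\dots,N\}$ such that $p_{j,n}\to q_j\in\R^2$ for $j\in S$, while $\operatorname{dist}(p_{j,n},x_n)\to\infty$ for $j\notin S$. Moreover $e^{u_n}\to e^{u_\infty}$ locally uniformly, where $u_\infty$ is a topological solution of \eqref{meas} with $\mu=\sum_{j\in S}\delta_{q_j}$.
\end{lemma}

\begin{proof}
The constants below depend only on $N$ and $\T^2$. Take $t_1=-\ln4$ and $t_2=-\ln3$ in \eqref{trunc}. Testing the equation with $T(u_n)$ gives $\int|\nabla T(u_n)|^2\le C$. On $\{t_1<u_n<t_2\}$ we have $e^{u_n}(1-e^{u_n})\ge3/16$, so this set has area at most $C$ by \eqref{flux}. Hence $\int|\nabla T(u_n)|\le C$.

The function $h=t_2-t_1-T(u_n)$ has compact support if $\Omega_n=\R^2$. In the periodic case, condition {\bf b} shows that it vanishes on at least a quarter of $\Omega_n$. In either case $\|h\|_{L^2}\le C\|\nabla h\|_{L^1}$, with a constant that is invariant under dilation. Therefore $|\{u_n\le t_1\}|\le C$, and
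\begin{equation}\label{area}
\int_{\Omega_n}(1-e^{u_n})\,dx\le|\{u_n\le t_1\}|+16\pi N\le C .
\end{equation}

The Green function of $\Omega_n$ satisfies $|\nabla_xG(x,y)|\le C/\operatorname{dist}(x,y)$, again with a constant that is invariant under dilation. Since $e^{u_n}(1-e^{u_n})$ is bounded in $L^1\cap L^\infty$, Green's formula yields
\begin{equation}\label{grad}
|\nabla u_n(x)|\le C+C\sum_{j=1}^N\frac1{\operatorname{dist}(x,p_{j,n})} .
\end{equation}

Pass to a subsequence along which the vortex points behave as stated. By \eqref{grad}, $u_n$ has bounded oscillation on each compact subset of $\R^2\setminus\{q_j\}_{j\in S}$. It is negative, and by \eqref{area} it cannot tend to $-\infty$ on all such subsets. Hence it is bounded on each of them.

On any fixed disc and for large $n$, the function $u_n-2\sum_{j\in S}\ln|x-p_{j,n}|$ has Laplacian bounded by $1/4$. It is also bounded on large circles. Thus a subsequence converges in $C^1_{\rm loc}(\R^2)$, and we obtain a limit $u_\infty\le0$ which solves the stated equation. By \eqref{area} and \eqref{grad}, $1-e^{u_\infty}$ is integrable and $\nabla u_\infty$ is bounded near infinity. So $u_\infty\to0$ at infinity.
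\end{proof}

\section{Proofs of Theorems \ref{plane}--\ref{torus}}

We begin with Theorem \ref{measure}, on which the other two depend.

\medskip\noindent{\bf Proof of Theorem \ref{measure}(i).}
If $\mu=0$, then \eqref{flux} forces $u=0$, and $L_u=-\Delta+1$. So let $0<N\le2$, and let $u,\tilde u$ be topological solutions. Strict stability follows from Lemma \ref{positive}, because $f'(u)\ge W(e^u)$.

The difference $h=\tilde u-u$ satisfies $\Delta h=f(\tilde u)-f(u)\in L^\infty$ and decays exponentially together with its gradient. Hence $h\in H^2(\R^2)$. Where $h>0$, the monotonicity of $W$ gives
\[
f(\tilde u)-f(u)=\int_u^{\tilde u}f'(t)\,dt\ge W(e^u)h .
\]
Multiplying the equation for $h$ by $h^+$, we obtain
\[
\int\big(|\nabla h^+|^2+W(e^u)(h^+)^2\big)dx\le0 .
\]
By Lemma \ref{positive}, $h^+=0$. Exchanging $u$ and $\tilde u$ gives $u=\tilde u$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{plane}.}
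Existence is proved in \cite{W,SY}. Uniqueness and strict stability follow from Theorem \ref{measure}(i) after a dilation.

For the last statement, put $E=|P|^2/(1+|P|^2)$ and $v=u-\ln E$. Then $v\in H^2(\R^2)$, and \eqref{main} becomes
\[
\Delta v+\frac1{\e^2}Ee^v(1-Ee^v)-\frac{4|P'|^2}{(1+|P|^2)^2}=0 .
\]
Both $1-E$ and the last term depend real analytically on the coefficients of $P$, with values in $L^2\cap L^\infty$. Also, $H^2(\R^2)$ is a Banach algebra. Thus the left side is a real analytic map from $\mathbb C^2\times H^2$ to $L^2$. At a topological solution its derivative in $v$ is $-L_u$, which is invertible. The implicit function theorem gives a local analytic family of solutions. They are topological, since $H^2$ functions vanish at infinity. By uniqueness, this family coincides with the map in the statement. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{measure}(ii).}
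We construct an unstable solution which is constant in a disc, and then find a second solution above it. Let $a=4.3$.

\smallskip\noindent{\it Step 1. The exterior solution.}

The function $\underline u(r)=-\ln(1+4e^{a-r})$ satisfies
\[
\underline u(a)=-\ln5,\qquad\underline u'=\underline w:=1-e^{\underline u},\qquad\underline u''=f(\underline u).
\]
It is therefore a subsolution of $\Delta u=f(u)$ in $\{|x|>a\}$, while $0$ is a supersolution. Hence there is a radial solution with $u(a)=-\ln5$ and $\underline u\le u<0$. Since $ru'$ decreases to $0$, we have $u'>0$.

Put $w=1-e^u\le\underline w$, so that $(w^2)'=2f(u)u'$. Multiplying the equation by $2u'$ and by $2r^2u'$ and integrating, we get
\begin{align}
u'(r)^2&=w(r)^2+2\int_r^\infty\frac{u'(\tau)^2}\tau\,d\tau,\label{id1}\\
a^2u'(a)^2&=\frac{16}{25}a^2+2\int_a^\infty w^2r\,dr .\label{id2}
\end{align}
The substitution $t=\underline w$, for which $dt=-t(1-t)\,dr$, gives
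\[
\int_a^\infty\underline w^2dr=\ln5-\frac45\in(0.809,\,0.81)
\]
and
\begin{align*}
\int_a^\infty(r-a)\underline w^2dr&=\int_0^{4/5}\frac{-\ln(1-t)-t}{t(1-t)}\,dt\\
&=\sum_{k\ge1}\frac{(4/5)^k}{k^2}+\frac{(\ln5)^2}2-\ln5<0.8 .
\end{align*}
Here the series is less than $1.11$, as one sees by keeping four terms and bounding the rest by a geometric series. Thus $\int_a^\infty\underline w^2r\,dr<4.283$, and \eqref{id2} yields
\begin{equation}\label{upper}
a^2u'(a)^2<20.4,\qquad au'(a)<4.52 .
\end{equation}

For a lower bound, note that $u'\ge1-e^u$ by \eqref{id1}. Also, $u$ reaches each level at a radius no larger than $\underline u$ does. Using the level as the variable of integration, and then the Cauchy--Schwarz inequality, we find
\[
\int_a^\infty\frac{u'^2}r\,dr\ge\int_a^\infty\frac{\underline w^2}r\,dr\ge\frac{0.809^2}{4.283}>0.152 .
\]
By \eqref{id1},
\begin{equation}\label{lower}
u'(a)^2>0.944,\qquad u'(a)>0.97 .
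\end{equation}

\smallskip\noindent{\it Step 2. The measure.}

Extend $u$ by the constant $-\ln5$ to the disc $B_a$. Then $u$ is a topological solution of \eqref{meas} with
\[
4\pi\mu=\frac4{25}\,dx\big|_{B_a}+u'(a)\,\mathcal H^1\big|_{\partial B_a}\ge0 .
\]
By \eqref{upper},
\[
2\mu(\R^2)=\frac2{25}a^2+au'(a)<1.48+4.52=6 .
\]

\smallskip\noindent{\it Step 3. Instability.}

In $B_a$ we have $f'(u)=-k^2$ with $k^2=3/25$. Define $\varphi\in H^1(\R^2)$ by
\[
\varphi=\frac{J_0(kr)}{J_0(ka)}\quad(r\le a),\qquad\varphi=\frac{u'(r)}{u'(a)}\quad(r\ge a).
\]
For $z=ka$ we have $y=z^2/4=0.5547$. So \eqref{bessel} gives $zJ_1(z)>0.828$ and $0<J_0(z)<0.523$. Hence
\[
\int_0^a\big(\varphi'^2+f'(u)\varphi^2\big)r\,dr=-\frac{zJ_1(z)}{J_0(z)}<-1.58 .
\]
For $r>a$, differentiation of the equation gives $-\Delta\varphi+f'(u)\varphi=-\varphi/r^2$. Moreover $u''(a)=-u'(a)/a-4/25$. By \eqref{id1} and \eqref{lower},
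\begin{align*}
\int_a^\infty\big(\varphi'^2+f'(u)\varphi^2\big)r\,dr&=-\frac{au''(a)}{u'(a)}-\int_a^\infty\frac{\varphi^2}r\,dr\\
&=\frac12+\frac{4a}{25\,u'(a)}+\frac8{25\,u'(a)^2}<1.55 .
\end{align*}
Thus the quadratic form of $L_u$ is negative at $\varphi$.

\smallskip\noindent{\it Step 4. A second solution.}

By Step 3, the first Dirichlet eigenvalue $\lambda$ of $L_u$ in some large disc is negative. Let $\psi$ be a positive eigenfunction, extended by zero. Then $\Delta\psi\ge(f'(u)-\lambda)\psi$ in the sense of distributions on $\R^2$. For small $\delta>0$, the function $\hat u=u+\delta\psi$ is negative, and
\[
\Delta\hat u-f(\hat u)-4\pi\mu\ge\delta\psi\,(|\lambda|-C\delta\psi)\ge0 .
\]
The scheme \eqref{scheme} gives a solution $v$ with $\hat u\le v\le0$. It is topological and different from $u$. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{torus}.}
Condition (1) is automatic for $N=2$, so it suffices to prove the general statement.

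\smallskip\noindent{\it Existence.}
In the plane this is again \cite{W,SY}. On $\T^2$ we use a subsolution of the kind found in \cite{CY,HL}. Fix $\delta>0$ with $N\pi\delta^2\le|\T^2|/2$, and let $\Sigma=\T^2\setminus\bigcup_jB_\delta(p_j)$. Let $\hat u$ solve
\[
\Delta\hat u=4\pi\sum_{j=1}^N\delta_{p_j}-\frac{4\pi N}{|\Sigma|}\mathbf 1_\Sigma,\qquad\sup\hat u=-1 .
\]
Green's formula shows that $\hat u\ge-C$ on $\Sigma$ and $\|\hat u\|_{L^1}\le C$, with $C$ independent of the vortex points. Hence $\hat u$ is a subsolution of \eqref{main} for all $\e$ below a threshold that depends only on $N$ and $\T^2$. Monotone iteration gives a solution $u$ with $\hat u\le u\le0$. For every $M>0$,
\[
\int_{\T^2}(1-e^u)\,dx\le|\{u<-M\}|+e^M\int_{\T^2}e^u(1-e^u)\,dx\le\frac CM+4\pi Ne^M\e^2 .
\]
So the mean of $e^u$ tends to $1$ as $\e\to0$, uniformly in the vortex points. In particular $u$ is topological for small $\e$.

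\smallskip\noindent{\it Uniqueness.}
Suppose that uniqueness fails with $K=n$ for every large $n$. After a dilation, we obtain distinct topological solutions $u_n,\tilde u_n$ with the same vortex points, in the setting of Lemma \ref{compact}. Their difference is of class $C^1$, and it vanishes at infinity in the planar case. Let $x_n$ be a maximum point of $|u_n-\tilde u_n|$, and set
\[
\xi_n=\frac{u_n-\tilde u_n}{(u_n-\tilde u_n)(x_n)} .
\]
Then $|\xi_n|\le1=\xi_n(x_n)$, and
\[
\Delta\xi_n=c_n\xi_n,\qquad c_n=\int_0^1f'\big(\theta u_n+(1-\theta)\tilde u_n\big)\,d\theta,\qquad|c_n|\le1 .
\]

Apply Lemma \ref{compact} at $x_n$ to both sequences. The limits $u_\infty$ and $\tilde u_\infty$ are planar topological solutions with the same vortex points $q_j$, $j\in S$. The points $p_{j,n}$ with $j\in S$ stay at bounded mutual distance. So condition (1), with $K=n$, leaves two possibilities.

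{\it Case 1: $S$ has at most two elements.} Theorem \ref{measure}(i) shows that $u_\infty=\tilde u_\infty$ and that $L_{u_\infty}$ has no kernel in $H^2(\R^2)$.

{\it Case 2: all the $q_j$ coincide.} The same two conclusions follow from Theorem A.

In both cases $c_n\to f'(u_\infty)$ a.e. By elliptic estimates, a subsequence of $\xi_n$ converges in $C^1_{\rm loc}(\R^2)$ to a bounded solution $\xi$ of $L_{u_\infty}\xi=0$ with $\xi(0)=1$. Since $f'(u_\infty)\to1$ at infinity, $\xi$ decays exponentially and belongs to $H^2(\R^2)$. Hence $\xi=0$, which contradicts $\xi(0)=1$. \hfill$\square$

\end{document}
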